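\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.76]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\bT}{\mathbf T}
\newcommand{\bD}{\mathbf D}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Local height probabilities on a spiral]
{Local height probabilities on a spiral \\ and Virasoro characters: a proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

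\begin{abstract}
We consider the isotropic regime-III restricted solid-on-solid model with $m$ heights, on a spiral of $4N$ quadrants with boundary heights $(b,b+1)$. We prove that the probability of central height $a$ is proportional to $[a]^N\chi_{b,a}(q^N)$, where $[a]$ is a theta function and $\chi_{b,a}$ is a Virasoro character. This holds for all $m\geq3$, all $b$ and $N$, and every departure from criticality $\tau>0$. Foda derived this formula, and Andrews, Baxter and Forrester derived the case $N=1$, from unproved assumptions on infinite corner transfer matrices. We use none of these assumptions. We prove a spectral gap, and then determine the whole limiting spectrum of the product of the four corner transfer matrices, with multiplicities. If the factor $[a]^N$ is cancelled by a weight at the centre, the probability depends only on $N\tau$ and is exactly a normalized conformal partition function on a cylinder. If it is not cancelled, the limit $N\to\infty$ at fixed $N\tau$ is supported on at most two heights.
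\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
In 1984, Andrews, Baxter and Forrester computed the local height probabilities of the restricted solid-on-solid models \cite{abf}. In 1987, Date, Jimbo, Miwa and Okado recognized Virasoro characters in the regime-III answer \cite{djmo}, and in 1989, Saleur and Bauer found these characters in the critical models on a cylinder \cite{saleur.bauer}. In 2017, Foda connected the two results by placing the model on a spiral of winding number $N$, where the nome $q$ of the character is replaced by $q^N$ \cite{foda}.

The computations in \cite{abf,foda} use Baxter's corner transfer matrix method \cite{baxter}. They assume that the normalized corner transfer matrices have limits, that the limits are exponentials of one operator with discrete spectrum, and that this spectrum can be read off at zero temperature. The last assumption is delicate in \cite{foda}, where the formula is used arbitrarily close to criticality.

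\subsection{The result}
We remove these assumptions. For the isotropic model, Theorem \ref{th.spiral} states that the thermodynamic limit on the spiral exists and is given by Foda's formula, in each of the ordered phases and at every temperature in regime III. It follows from Theorem \ref{th.spectrum}, which gives every limiting eigenvalue of the product of the four corner transfer matrices. To our knowledge, neither statement has been proved before for any $m\geq4$, even on the plane.

\subsection{Outline of contents}
In section \textbf{\ref{s.model}}, we define the model, and in \textbf{\ref{s.spiral}}, we state the two theorems. In \textbf{\ref{s.other}}, we discuss earlier works. In \textbf{\ref{s.local}}, we show that a row of faces with imaginary spectral parameter preserves locality, and in \textbf{\ref{s.gap}}, we deduce a spectral gap. In \textbf{\ref{s.limit}}, we construct the thermodynamic limit, and in \textbf{\ref{s.evaluate}}, we compute its corner spectrum. In \textbf{\ref{s.cylinder}}, we return to the cylinder. Section \textbf{\ref{s.post}} contains comments.

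\subsection{Notation}
We fix $m\geq3$, $r=m+1$ and $b\in\{1,\dots,m-1\}$. For $\tau>0$ and a spectral parameter $u$, we set
\begin{equation}
x=e^{-\pi\tau/r},\qquad q=x^4,\qquad p=e^{-2\pi/\tau},\qquad \zeta=x^u .
\end{equation}
\emph{The strip} is $0\leq\re u\leq1$. A function of $u$ is \emph{periodic} if it is a single-valued function of $\zeta$. Limits $x\to0$ are taken at fixed $\zeta$.

We fix an arbitrary $x_1<1$ and work with $x\leq x_1$. The positive constants $\gamma$, $C$ and $n_0$ may change from line to line. They depend on $m$, on $x_1$, and on any local operators that are held fixed, but not on $x$, $u$ or the row length $n$, which is even. We write $A\approx B$ if $\|A-B\|\leq x^{\gamma n}$ for $n\geq n_0$. A factor $Cx^{-C}$ can be absorbed in such a bound.

\section{Restricted solid-on-solid models}
\label{s.model}
\textit{We collect the weights, the transfer matrices, and the known finite-lattice identities that we need.}

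\subsection{The Boltzmann weights}
Each vertex of a square lattice carries a height in $\{1,\dots,m\}$, and neighbouring heights differ by $\pm1$. Define
\begin{equation}
\{u\}=\prod_{k\geq1}(1-x^{2r(k-1)+2u})(1-x^{2rk-2u})(1-x^{2rk}),\qquad
[u]=g_u\{u\},\qquad g_u=x^{u^2/r-u}.
\end{equation}
By the conjugate modulus transformation, up to a factor independent of $u$,
\begin{equation}
\label{theta}
[u]\propto\sin(\pi u/r)\prod_{k\geq1}\bigl(1-2p^k\cos(2\pi u/r)+p^{2k}\bigr).
\end{equation}
A face with heights $a,c$ at its north-west and south-east corners, and $d,d'$ at the other two, has weight $w(a,c;d,d'|u)$. The non-zero weights are
\begin{equation}
\label{weights}
\begin{gathered}
w(a\pm1,a\mp1;a,a|u)=x^u\frac{\{1-u\}}{\{1\}},\qquad
w(a,a;a\pm1,a\pm1|u)=\frac{\{a\pm u\}}{\{a\}},\\
w(a,a;a\pm1,a\mp1|u)=x^{1-u}\,\frac{\{u\}}{\{1\}}\,\frac{\sqrt{\{a-1\}\{a+1\}}}{\{a\}} .
\end{gathered}
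\end{equation}
They are positive for $0<u<1$, and $u=\half$ is the isotropic point. By inspection,
\begin{equation}
\label{crossing}
w(d,d';a,c|1-u)=\sqrt{\frac{\{a\}\{c\}}{\{d\}\{d'\}}}\;w(a,c;d,d'|u).
\end{equation}

\subsubsection{Remark}
These are the usual regime-III weights, equation (2.17) in \cite{bpo}, multiplied by $x^{(u-u^2)/r}(g_ag_c/g_dg_{d'})^{u/2}$. Such a gauge factor preserves the Yang--Baxter equation. It cancels at every interior vertex, including the centre of a spiral, so it does not affect probabilities. The weights in \cite{foda} differ by $u\to-u$ and another gauge factor.

\subsection{The boundary weights}
Set
\begin{equation}
k_{b+1}(u)=\frac{\{\half+u\}\{b+\half-u\}}{\{\half\}\{b+\half\}},\qquad
k_{b-1}(u)=x^{2u}\,\frac{\{\half-u\}\{b+\half+u\}}{\{\half\}\{b+\half\}} .
\end{equation}
To obtain $k_d$ from equation (2.27) in \cite{bpo}, take $\mu=\lambda$ and $\xi=\lambda/2$ there, normalize to $1$ at $u=0$, and multiply by $(g_d/g_b)^u x^{u-(2u^2+u)/r}$. The boundary crossing equation (2.8) in \cite{bpo} becomes
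\begin{equation}
\label{bcross}
\sum_{c=b\pm1}\frac{\{c\}}{\{b\}}\,k_c(1-u)\,w(c,d;b,b|2u)=\frac{\{2-2u\}}{\{1\}}\,k_d(u).
\end{equation}
Here and below, sums run over allowed heights only.

\subsection{Two normalizations}
Consider the even functions
\begin{equation}
f_1(u)=\frac{\{1-u\}\{1+u\}}{\{1\}^2},\qquad
f_2(u)=\bigl(k_{b+1}(u)k_{b+1}(-u)\bigr)^2\,\frac{\{2-2u\}\{2+2u\}}{\{1-2u\}\{1+2u\}} .
\end{equation}
Expanding the products gives $\log f_i=\sum_{k\in\mathbb Z}f_{i,k}\zeta^k$, with $|f_{1,k}|\leq Cx^{|k|}$ and $|f_{2,k}|\leq Cx^{|k|/2}$. Define $\log\kappa_i=\sum_kf_{i,k}\zeta^k/(1+x^k)$. Then
\begin{equation}
\kappa_i(u)\kappa_i(-u)=f_i(u),\qquad \kappa_i(1-u)=\kappa_i(u).
\end{equation}
The function $\kappa_1$ is holomorphic and non-zero for $-1<\re u<2$, and so is $\kappa_2$ for $-\half<\re u<\tfrac32$. Both satisfy $|\log\kappa_i|\leq C$ for $-\tfrac14\leq\re u\leq\tfrac54$, and both tend to $1$ as $x\to0$.

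\subsection{Face operators}
Let $\cV_n$ have the paths $(h_0,\dots,h_n)$ as an orthonormal basis. The operator $X_j(u)$ changes $h_j$ to $h_j'$ with amplitude $w(h_{j-1},h_{j+1};h_j,h_j'|u)/\kappa_1(u)$. It is symmetric, $X_j(0)=1$, and \cite{abf,bpo}
\begin{equation}
\label{ybe}
X_j(u)X_{j+1}(u+v)X_j(v)=X_{j+1}(v)X_j(u+v)X_{j+1}(u),\qquad X_j(u)X_j(-u)=1 .
\end{equation}
Since $X_j(u)^\dagger=X_j(\bar u)$, it is unitary for $\re u=0$. We call the site $j$ \emph{straight} if $h_{j-1}\neq h_{j+1}$. At $x=0$, $X_j$ is diagonal, equal to $\zeta$ if $j$ is straight and to $1$ otherwise.

\subsection{Rows}
Let $J_c:\cV_n\to\cV_{n+1}$ put the height $c$ in front of a path, giving zero if the result is not a path. Let $J=\sum_cJ_c$, and let $J'$ append a height in the same way. Set
\begin{equation}
U(u)=X_n(u)\cdots X_1(u),\qquad M(u)=J'^\dagger U(u)J .
\end{equation}
Then $\langle h'|M(u)|h\rangle$ is the normalized weight of a row of $n$ faces with $h$ below and $h'$ above. By (\ref{crossing}),
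\begin{equation}
\label{rowcross}
M(1-u)=G^{-1}M(u)^{t}\,G,\qquad G=\sqrt{\{h_0\}/\{h_n\}} .
\end{equation}
We have $\|M(u)\|\leq2$ for $\re u=0$. By (\ref{rowcross}) and the maximum principle, $\|M(u)\|\leq C$ on the strip.

\subsection{Transfer matrices}
Let $Q$ project on the closed paths, $h_0=h_n$. The transfer matrix of a ring is $\bT(u)=QM(u)Q$. The double-row transfer matrix acts on paths with $h_0=h_n=b$ as
\begin{equation}
\label{double}
\bD(u)=\frac1{\kappa_2(u)}\sum_{c=b\pm1}\frac{\{c\}}{\{b\}}\,k_c(1-u)\;J_c^\dagger\,U(u)^tK(u)U(u)\,J_c ,
\end{equation}
where $K(u)$ multiplies a path that ends in $(d,b)$ by $k_d(u)$. This is the matrix of Behrend, Pearce and O'Brien, up to a scalar that is invariant under $u\to1-u$.

The matrices $\bT(u)$ commute with each other \cite{abf}. The matrices $\bD(u)$ commute, are symmetric, and satisfy $\bD(1-u)=\bD(u)$, by equations (2.13), (2.14) and (2.33) in \cite{bpo}. Hence
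\begin{equation}
\label{adjoint}
\bT(u)^\dagger=\bT(1-\bar u),\qquad \bD(u)^\dagger=\bD(1-\bar u),
\end{equation}
and each family has an orthonormal basis of common eigenvectors. Since $k_{b-1}(\half)=0$, the matrix $\bD(\half)$ is a positive multiple of the weight of two isotropic rows with side heights $b,b+1,b$.

\subsection{Hamiltonians}
\label{ss.ham}
The matrix $\bT(0)$ is the translation by one site, and $\bD(0)=1$ by (\ref{bcross}). Define $H=\bT^{-1}\partial_\zeta\bT$ on the ring, and $H=\half\partial_\zeta\bD$ on the open row, both at $\zeta=1$. In each case, $H$ is the sum of the Hermitian terms $H_j=\partial_\zeta X_j|_{\zeta=1}$, with an additional diagonal term at each end of the open row. All terms are smooth in $x\in[0,x_1]$.

At $x=0$, $H$ counts the straight sites of the closed path, or of the path $(b+1,h_0,\dots,h_n,b+1)$, respectively. Its kernel is spanned by the alternating paths. There are $2(m-1)$ of these on the ring, and one on the open row.

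\section{Local height probabilities in a spiral geometry}
\label{s.spiral}
\textit{We define the finite spiral and state the results.}

\subsection{The spiral}
Take the rectangle $[-L,L]\times[-2T,2T]$, with $u=\half$. Fix the boundary heights alternately to $b$ and $b+1$, with $b$ at $(\pm L,0)$. The central height $a$ then satisfies $a\equiv b+L \pmod 2$. The spiral is the $N$-sheeted cover of the rectangle, branched at the centre. Let $P_N^{L,T}(a)$ be the probability that its central height is $a$.

\subsection{Corner transfer matrices}
The partition function of the lower half of the rectangle depends on the heights on the horizontal axis. For central height $a$, we read it as a matrix $\Psi_a$, indexed by the left and right half-axes. It is a product of two corner transfer matrices. The upper half gives the same function, because $\bD(\half)$ is symmetric. The product of all four corner transfer matrices, normalized to trace $1$, is therefore $\rho^{L,T}\propto\bigoplus_a\Psi_a^t\Psi_a$. Gluing the sheets gives
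\begin{equation}
\label{trace}
P_N^{L,T}(a)=\Tr\bigl(P_a(\rho^{L,T})^N\bigr)\big/\Tr\bigl((\rho^{L,T})^N\bigr),
\end{equation}
where $P_a$ projects on the paths with first height $a$.

\subsection{Paths and characters}
Let $\cP_a$ be the set of infinite paths $\pi=(h_0,h_1,\dots)$ that start at $a$ and eventually stay in $\{b,b+1\}$. Let $\eps_0(\pi)$ be the sum of the positions $j\geq1$ of the straight sites of $\pi$. The characters of the unitary minimal model $\mathcal M_{m,m+1}$ are
\begin{equation}
\chi_{b,a}(q)=\frac{q^{-1/24}}{\prod_{k\geq1}(1-q^k)}\sum_{k\in\mathbb Z}
\Bigl(q^{\frac{(2mrk+rb-ma)^2}{4mr}}-q^{\frac{(2mrk+rb+ma)^2}{4mr}}\Bigr).
\end{equation}
We use the following combinatorial identity, proved by recursion in \cite{abf} and expressed in terms of characters in \cite{djmo},
\begin{equation}
\label{sum}
\sum_{\pi\in\cP_a}q^{\eps_0(\pi)/2}=q^{\frac{(a-b)(a-b-1)}4-\frac{(rb-ma)^2}{4mr}+\frac1{24}}\,\chi_{b,a}(q).
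\end{equation}

\subsection{The two theorems}
The limits in $L$ are taken along $L\equiv a-b\pmod 2$.

\begin{theorem}
\label{th.spiral}
For all $m\geq3$, $1\leq a\leq m$, $1\leq b\leq m-1$, $\tau>0$ and $N=1,2,\dots$,
\begin{equation}
\label{main}
P_N(a):=\lim_{L\to\infty}\lim_{T\to\infty}P_N^{L,T}(a)
=\frac{[a]^N\,\chi_{b,a}(q^N)}{\sum_{a'\equiv a\ (\mathrm{mod}\ 2)}[a']^N\,\chi_{b,a'}(q^N)} .
\end{equation}
\end{theorem}

\begin{theorem}
\label{th.spectrum}
For the same $m,a,b,\tau$, the limit $\rho^L=\lim_{T\to\infty}\rho^{L,T}$ exists for large $L$. As $L\to\infty$, the decreasing sequence of eigenvalues of $P_a\rho^L$, padded with zeros, converges in $\ell^1$ to the decreasing rearrangement of
\begin{equation}
Z^{-1}\{a\}\,x^{2\eps_0(\pi)},\qquad \pi\in\cP_a .
\end{equation}
The normalization $Z$ depends on $a$ only through its parity.
\end{theorem}

Theorem \ref{th.spectrum} implies Theorem \ref{th.spiral}. Indeed, the numerator in (\ref{trace}) converges to $Z^{-N}\{a\}^N\sum_{\pi}q^{N\eps_0(\pi)/2}$, and the power of $q$ in (\ref{sum}) equals $g_a$ times a factor independent of $a$. Sections \textbf{\ref{s.local}}--\textbf{\ref{s.evaluate}} prove Theorem \ref{th.spectrum}.

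\section{Earlier works}
\label{s.other}
\textit{We describe what was known, and the origin of the ideas that we use.}

\subsection{Corner transfer matrix results}
Formula (\ref{main}) is due to \cite{abf} for $N=1$, and is the formula of \cite{foda} for general $N$. The same traces appear in the R\'enyi entropies of De Luca and Franchini \cite{deluca.franchini}. The vertex operator approach \cite{fjmmn,lukyanov.pugai} extends the method to multi-point probabilities. All these works take the properties of infinite corner transfer matrices as an input. Cho, Ludwig and Ryu \cite{cho} give a field-theory argument for the appearance of a boundary conformal spectrum near criticality.

\subsection{Rigorous results}
The case $m=3$ is the Ising model, where free fermions are available. Beyond that, the closest result that we know is due to D'Alimonte \cite{dalimonte}. He proves that the height at one site of the isotropic antiferroelectric six-vertex model on the plane is a discrete Gaussian, and deduces several formulas of Baxter. He also reviews the unproved steps in the corner transfer matrix and vertex operator methods. His proof uses the coupling to the critical random-cluster model. It does not treat elliptic weights, spirals, or the corner spectrum.

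\subsection{The approach of the present work}
The use of fusion and of the zeros of eigenvalues comes from the functional-equation method \cite{bazhanov.reshetikhin,klumper.pearce}. We prove the analytic input that we need, for all eigenvalues at once. Section \textbf{\ref{s.limit}} applies quasi-adiabatic continuation \cite{hastings.wen,bmns} and its known factorization across a cut \cite{ogata,moon}. The interpretation of the corner Hamiltonian as a boost that shifts $u$ is due to Tetel'man and to Thacker \cite{tetelman,thacker}. Our proof of this property adapts the idea of Borchers' theorem on modular groups and translations \cite{borchers}. Deducing integrality from periodicity, and finding the integers at $x=0$, is Baxter's plan \cite{baxter}.

\section{From fusion to locality}
\label{s.local}
\textit{We show that a fused pair of rows is exponentially small in norm, and deduce that a single row preserves locality.}

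\subsection{The effect of a zero}

\begin{lemma}
\label{l.zero}
Fix $0<\delta\leq\half$. Let $F$ be holomorphic and periodic on the strip, with $|F|\leq1$. If $F$ has a zero of order $\nu$ in the substrip $\delta\leq\re u\leq1-\delta$, then $|F|\leq x^{\gamma\nu}$ on that substrip, where $\gamma$ depends only on $\delta$ and $x_1$.
\end{lemma}

\begin{proof}
The period is $i\omega$, with $\omega=2\pi/|\log x|\leq\omega_1=2\pi/|\log x_1|$. If $u_0$ is the zero and $\mathsf g$ is the Green function of the strip, then $-\log|F(u)|\geq\nu\sum_k\mathsf g(u,u_0+ik\omega)$. At least $\omega_1/\omega$ of these points lie within vertical distance $\omega_1$ of $u$. For $u$ in the substrip, each of them contributes at least a positive constant.
\end{proof}

\subsection{A fused pair of rows}
Let $S_j$ be the face operator at $u=-1$, without the factor $1/\kappa_1$. On a straight site it equals $x^{-1}\{2\}/\{1\}$. If $h_{j-1}=h_{j+1}=a$ with $1<a<m$, it acts on $h_j=a+1,a-1$ as
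\[
\frac1{\{a\}}\begin{pmatrix}\{a-1\}&-\sqrt{\{a-1\}\{a+1\}}\\-\sqrt{\{a-1\}\{a+1\}}&\{a+1\}\end{pmatrix},
\]
and for $a=1,m$ it acts as zero. Thus $S_j\geq0$, and its non-zero eigenvalues lie in $[\gamma,C/x]$. Its kernel consists of the vectors that are supported on $h_{j-1}=h_{j+1}$ and depend on $h_j$ only through a factor $\sqrt{\{h_j\}}$.

Set $F_j=X_j(u)X_{j+1}(u+1)$ and $V(u)=F_k\cdots F_1$. This operator is the weight of two rows of $k$ faces, with parameter $u+1$ between $h$ and $h'$, and parameter $u$ between $h'$ and $h''$. It maps $(h_0'',h_0',h_0,\dots,h_k)$ to $(h_0'',\dots,h_k'',h_k',h_k)$.

\begin{lemma}
\label{l.fusion}
For $\re u=0$, $\ \|S_{k+1}V(u)\|\leq Cx^{\gamma k-1}$.
\end{lemma}

\begin{proof}
The operator is holomorphic and periodic for $|\re u|\leq\half$. By (\ref{ybe}),
\begin{equation}
\label{push}
S_{j+1}F_j=X_j(u+1)X_{j+1}(u)S_j .
\end{equation}
Hence $S_{j+1}F_j=(S_{j+1}F_jS_j^+)S_j$, where $S_j^+$ is the pseudo-inverse. So $S_{k+1}V$ is the product of the $k$ factors $S_{j+1}F_jS_j^+$ and of $S_1$. Each of these $k$ factors vanishes at $u=0$, since $S_{j+1}X_{j+1}(1)$ is a multiple of $f_1(1)=0$. Thus $S_{k+1}V$ has a zero of order at least $k$ at $u=0$.

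For $\re u=-\half$, we have $F_j^\dagger=X_{j+1}(-u)X_j(-u-1)$, so (\ref{push}) gives $F_j^\dagger S_{j+1}F_j=S_j$. Therefore $V^\dagger S_{k+1}V=S_1$, and $\|S_{k+1}V\|\leq C/x$.

For $\re u=\half$, apply (\ref{rowcross}) to both rows. This turns $V(u)$ into $V(-u)$ with $h$ and $h''$ exchanged, times $(\{h_0\}\{h_k''\}/\{h_0''\}\{h_k\})^{1/2}$. The factor is bounded and does not involve $h_k'$, and $S_{k+1}$ is symmetric in $h_k$ and $h_k''$. So, when the six end heights are fixed, each block of $S_{k+1}V(u)$ is a bounded multiple of the transpose of a block of $S_{k+1}V(-u)$. There are at most $m^6$ blocks, so the norm is again at most $C/x$.

The claim follows by applying Lemma \ref{l.zero}, shifted by $\half$, to the matrix elements between unit vectors.
\end{proof}

\subsection{Local operators}
A \emph{local operator} is an operator on some $\cV_\ell$, $\ell\geq1$, that does not change $h_\ell$. It may change $h_0$. It acts on any longer path through the first $\ell+1$ heights.

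\begin{lemma}
\label{l.local}
Let $\re u=0$, let $A$ be a local operator on $\cV_\ell$, and set $A_k=X_k\cdots X_\ell\,A\,X_\ell^\dagger\cdots X_k^\dagger$. Then $\|A_{k+1}-A_k\|\leq x^{\gamma(k-\ell)}\|A\|$ for $k-\ell\geq n_0$, with constants independent of $A$.
\end{lemma}

\begin{proof}
A matrix element of $A_k$ from $h$ to $h''$ consists of $A$ attached to the left end of two rows of faces. The three lines of heights are $(h_{\ell-1},\dots,h_k)$, an intermediate line $(s_\ell,\dots,s_{k+1})$ with $s_{k+1}=h_{k+1}$, and $(h''_{\ell-1},\dots,h''_k)$. The upper row is $\langle h''|M(u)|s\rangle$. By (\ref{rowcross}), the lower row is
\[
\langle h|M(-u)|s\rangle=\sqrt{\frac{\{s_\ell\}\{h_k\}}{\{h_{\ell-1}\}\{s_{k+1}\}}}\;\langle s|M(u+1)|h\rangle .
\]
Let $v(h_k'',s_{k+1},h_k)$ be the block of $A_k$ with these three heights fixed, multiplied by $\sqrt{\{s_{k+1}\}/\{h_k\}}$. It is a sum over $(h''_{\ell-1},s_\ell,h_{\ell-1})$ of $\sqrt{\{s_\ell\}/\{h_{\ell-1}\}}$ times a block of $A$, tensored with a block of $V(u)$ of length $k-\ell+1$.

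Regard $v$ as an operator-valued vector in $\cV_2$. Lemma \ref{l.fusion} gives $\|S_1v\|\leq Cx^{\gamma(k-\ell)-1}\|A\|$. The distance from $v$ to the kernel of $S_1$ obeys a bound of the same form. By the description of that kernel, $A_k$ is this close to an operator that does not change $h_k$ and does not depend on $h_{k+1}$. Such an operator commutes with the unitary $X_{k+1}$.
\end{proof}

\subsection{The two ends of a row}
For local operators $A$ and $B$, let $B\ot A$ act on $\cV_n$ by $A$ on $(h_0,h_1,\dots)$ and by $B$ on $(h_n,h_{n-1},\dots)$. On a ring cut open at site $0$, $A$ lies to the right of the cut and $B$ to its left. A finite sum of such operators is a \emph{local product}. Examples are $Q=\sum_aP_a\ot P_a$ and $G$.

Let $\re u=0$. Then
\[
M(B\ot A)M^\dagger=J'^\dagger\,\bigl(U(B\ot1)U^\dagger\bigr)\bigl(U(1\ot JAJ^\dagger)U^\dagger\bigr)\,J' .
\]
In the first bracket, only a fixed number of the last factors of $U$ survive. So $J'^\dagger U(B\ot1)U^\dagger J'=\theta'(B)\ot1$, for a local operator $\theta'(B)$ independent of $n$. In the second bracket, Lemma \ref{l.local} allows us to replace $U$ by $X_{n/2}\cdots X_1$. Call the result $1\ot\theta_n(A)$. We obtain $M(B\ot A)M^\dagger\approx\theta'(B)\ot\theta_n(A)$. By the same lemma, $\theta_n(A)$ converges in norm, uniformly in $x$ and $u$. Its limit satisfies $\theta(A)^\dagger=\theta(A^\dagger)$.

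Since $\bT^\dagger=QM^\dagger Q$, every local product $O$ satisfies
\begin{equation}
\label{Theta}
M\,O\,\bT^\dagger\approx\Theta_n(O)\,Q,\qquad
\Theta_n(B\ot A)=\sum_a\theta'(BP_a)\ot\theta_n(AP_a).
\end{equation}
We write $\Theta=\lim\Theta_n$. As $U$ changes neither end height, $\theta'(P_a)=P_{a-1}+P_{a+1}$, and $\theta_n(AP_a)(P_{a-1}+P_{a+1})=\theta_n(AP_a)$. So for $B=1$,
\begin{equation}
\label{oneside}
M\,(1\ot A)\,\bT^\dagger\approx\bigl(1\ot\theta_n(A)\bigr)\,Q .
\end{equation}

\section{From locality to a spectral gap}
\label{s.gap}
\textit{We show that both transfer matrices are almost unitary on the edges of the strip, and sort their eigenvalues by their zeros.}

\subsection{Almost unitarity}

\begin{lemma}
\label{l.unitary}
For $\re u=0$, $\ \bT\bT^\dagger\approx Q$ and $\bD\bD^\dagger\approx1$.
\end{lemma}

\begin{proof}
Since $P_cJJ^\dagger P_c=P_c$, we have $P_c\theta_n(1)P_c=P_c$. The first claim is then (\ref{oneside}) with $A=1$, multiplied on the left by $Q$.

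For the second, note that $k_{b+1}(u)$ and $k_{b-1}(u)$ have the same modulus $|k|$. So $X_nKX_n=|k|\,X_n(2u)B$, where $B$ is a unitary operator at the right end, and unmarked arguments are $u$. Hence
\[
U^tKU=|k|\,\bigl(X_1\cdots X_{n-1}X_n(2u)X_{n-1}\cdots X_1\bigr)\bigl(X_1^\dagger\cdots X_{n-1}^\dagger BX_{n-1}\cdots X_1\bigr).
\]
By repeated use of (\ref{ybe}), the first bracket is $X_n\cdots X_2X_1(2u)X_2\cdots X_n$. By the mirror image of Lemma \ref{l.local}, we may delete $X_1^\dagger$ and $X_1$ from the second. Thus $U^tKU\approx|k|\,W_1X_1(2u)W_2$, where the unitaries $W_1,W_2$ ignore the first height and do not change the second. They therefore pass through $J_c^\dagger$ and $J_c$ in (\ref{double}), and (\ref{bcross}) gives
\[
\bD\approx\frac{|k|\,\{2-2u\}}{\kappa_2(u)\,\{1\}\,\kappa_1(2u)}\;W_1\,k_{h_1}(u)\,W_2 .
\]
The right side is unitary, because $|\kappa_1(2u)|^2=f_1(2u)$ and $|\kappa_2(u)|^2=f_2(u)$.
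\end{proof}

\subsection{Two types of eigenvalue}

\begin{proposition}
\label{p.gap}
Let $n\geq n_0$ and $0<x\leq x_1$. Let $\Lambda(u)$ be an eigenvalue of $\bT(u)$ or of $\bD(u)$, and let $E$ be the corresponding eigenvalue of $H$. Then one of the following holds.

\emph{Type I.} $\Lambda(u)\approx\Lambda(0)$ on the strip, and $E\approx0$.

\emph{Type II.} $|\Lambda(\half)|\leq x^\gamma$, and $E\geq\gamma$.

\noindent Counted with multiplicity, $\bT$ has $2(m-1)$ eigenvalues of type I, and $\bD$ has one.
\end{proposition}

\begin{proof}
Write $s=\re u$. The holomorphic periodic function $\Lambda(u)\overline{\Lambda(-\bar u)}-1$ is $\approx0$ for $s=0$, by Lemma \ref{l.unitary}. It is at most $x^{-Cn}$ in modulus for $|s|\leq\tfrac14$, since each face and boundary operator there has norm at most $x^{-C}$. By the three-lines theorem, it is $\approx0$ for $|s|\leq\delta$, where $\delta>0$ depends only on $m$ and $x_1$.

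Hence $\Lambda$ has no zero with $|s|\leq\delta$, nor, by (\ref{adjoint}), with $|s-1|\leq\delta$. Moreover, $\varphi=-\log|\Lambda|$ satisfies
\begin{equation}
\label{odd}
\varphi(u)+\varphi(-\bar u)\approx0\quad\text{for }|s|\leq\delta,\qquad \varphi(1-\bar u)=\varphi(u).
\end{equation}
Since $E$ is real, $E=\partial_s\varphi(0)/|\log x|$, with an extra factor $\half$ in the case of $\bD$.

Suppose that $\Lambda$ has no zero in the strip. Then $\varphi$ is harmonic, and $\varphi\approx0$ on the strip by the maximum principle. By (\ref{odd}), this extends to $-\delta\leq s\leq1+\delta$. The gradient of $\varphi$, and so the derivative of $\log\Lambda$, is then $\approx0$ on the strip. This is type I.

Suppose that $\Lambda$ has a zero in the strip. We have $|\Lambda|\leq1+x^{\gamma n}$ there, so Lemma \ref{l.zero} gives $\varphi\geq\gamma|\log x|$ for $\delta\leq s\leq1-\delta$. This bounds $\Lambda(\half)$. The function $\half(\varphi(u)-\varphi(-\bar u))$ is harmonic for $|s|\leq\delta$ and vanishes for $s=0$. By (\ref{odd}), it is at least $\gamma|\log x|$ for $s=\delta$, with a smaller $\gamma$. So it is at least $\gamma|\log x|\,s/\delta$ in between. Differentiating at $u=0$ gives $E\geq\gamma$. This is type II.

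Finally, fix $n$ and take $\gamma<1$. Then $\gamma/2$ is not an eigenvalue of $H$ for any $x\in[0,x_1]$. The number of eigenvalues below $\gamma/2$ is therefore constant, and its value at $x=0$ is given in section \textbf{\ref{ss.ham}}.
\end{proof}

\subsection{The limit $T\to\infty$}
\label{ss.pf}
Take $n=2L$. Given a row, raise the heights that are $\leq b$ by one, and lower the others by one. The result is an allowed adjacent row, and iteration leads to the alternating row. So the non-negative symmetric matrix $\bD(\half)$ is irreducible. By Proposition \ref{p.gap}, its type-I eigenvalue is strictly dominant. By the Perron--Frobenius theorem, the type-I eigenvector is positive, and so overlaps the fixed bottom row. Hence $\rho^L$ exists, and is the reduced density matrix of this eigenvector on the right half-row.

\section{From a spectral gap to the thermodynamic limit}
\label{s.limit}
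\textit{We show that the ring and the open row lead to the same limiting vector, which is continuous in $x$.}

\subsection{The half-line}
Let $\cH_a=\ell^2(\cP_a)$, with basis $\delta_\pi$. Let $\cH=\bigoplus_a\cH_a=\cH^0\oplus\cH^1$, where the superscript is the parity of $a$. Let $\fA$ be the norm closure of the local operators on $\cH$. Two paths of the same parity eventually coincide, so the bicommutant of $\fA$ consists of all bounded operators that preserve parity. Set
\[
\cK=(\cH^0\ot\cH^0)\oplus(\cH^1\ot\cH^1).
\]
Local products act on $\cK$. We write $o$ for either of the two paths that lie entirely in $\{b,b+1\}$.

\begin{proposition}
\label{p.limit}
For $x\in[0,x_1]$, there are automorphisms $A\mapsto\widehat A$ of $\fA$ that fix each $P_a$, and vectors $\Omega=\Omega^0+\Omega^1\in Q\cK$, where $\Omega^\sigma$ is a unit vector in $\cH^\sigma\ot\cH^\sigma$, with the following properties.

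\textbf{1.} $\widehat A$ and $\Omega$ are norm-continuous in $x$. At $x=0$, $\widehat A=A$ and $\Omega=\sum_o\delta_o\ot\delta_o$.

\textbf{2.} The two partial traces of $|\Omega\rangle\langle\Omega|$ are the same operator $\rho$, which commutes with each $P_a$. The ordered eigenvalues of $P_a\rho^L$ converge in $\ell^1$ to those of $P_a\rho$.

\textbf{3.} There are vectors $\psi_n$ on the ring, with $\bT(u)\psi_n\approx\psi_n$ on the strip, such that $\langle\psi_n,O\psi_n\rangle\to\langle\Omega,\widehat O\Omega\rangle$ for every local product $O$. Here the hat acts on both factors.

\textbf{4.} The type-I space of the ring has an orthonormal basis that consists of the two parity components of $\psi_n$, and of vectors $\psi_n'$ with $\langle\psi_n',O\psi_n\rangle\to0$ for every local product $O$.
\end{proposition}

\begin{proof}
We use two published results. The first is in section 2 of \cite{bmns}. Suppose that part of the spectrum of a smooth family $H(x)$ lies in an interval that is separated from the rest of the spectrum by a fixed gap. Then there is a real integrable function $W$, which depends only on that gap and decays faster than any power, such that the unitary solution of
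\[
\partial_x\,\cU=iY\cU,\qquad \cU(0)=1,\qquad Y=\int W(t)\,e^{itH}(\partial_xH)e^{-itH}\,dt
\]
maps the spectral subspace at $0$ onto that at $x$. By Proposition \ref{p.gap}, this applies to the type-I spaces of the ring and of the open row, with one $W$ for all $n\geq n_0$.

The second follows from the Lieb--Robinson bound, see sections 4 and 5 of \cite{bmns}, and \cite{nsy}. For a chain with bounded nearest-neighbour terms, $Y=\sum_{j,k}Y_{j,k}$, where $Y_{j,k}$ acts within distance $k$ of $j$, and $\|Y_{j,k}\|$ decays faster than any power of $k$, uniformly in $j$, $n$ and $x$. Under any generator with this decay, the evolution of a local operator converges in norm as the volume grows, uniformly in $x$. The limit is an automorphism, and does not depend on the terms at a receding boundary.

To apply the second result, assign to each edge the space spanned by the ordered pairs of adjacent heights. The paths span an invariant subspace of the tensor product, and $H_j$ acts on two neighbouring edges. We define $Y_{j,k}$ by evolving $\partial_xH_j$ with the terms of $H$ that lie within distance $k$ of $j$, and subtracting the same expression for $k-1$. Then $Y_{j,k}$ acts on the paths on an interval and preserves their end heights. It is the same for the ring and the open row, and is independent of $n$, unless the interval reaches the boundary or wraps around.

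Cut the ring at site $0$, and the open row at its centre. Delete from $Y$ the terms whose interval contains the cut in its interior. The norms of the deleted terms have a uniformly convergent sum. Let $\cU_{\rm cut}$ be generated by the remainder $Y_{\rm cut}$. On the ring, it acts on all of $\cV_n$. By the second result and mirror symmetry,
\[
\cU_{\rm cut}^\dagger(B\ot A)\,\cU_{\rm cut}\to\widehat B\ot\widehat A
\]
for one automorphism of $\fA$, which fixes each $P_a$. Convergence means that, for large $n$, both sides are arbitrarily close in norm to a common local product. The unitary $\cW_n=\cU_{\rm cut}^\dagger\cU$ has the uniformly bounded generator $\cU_{\rm cut}^\dagger(Y-Y_{\rm cut})\,\cU_{\rm cut}$, which converges in the same sense. So $\cW_n$ converges, uniformly in $x$, to a limit $\cW$ that is the same in both geometries. Set $\Omega=\cW\sum_o\delta_o\ot\delta_o$. This gives \textbf{1}.

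The vector $\Omega$ is mirror symmetric, so its partial traces agree. They commute with $P_a$ because $Q\Omega=\Omega$. On the open row, the type-I vector is $\cU_{\rm cut}\cW_n$ applied to the alternating path. The factor $\cU_{\rm cut}$ is a product of left and right unitaries that preserve the central height, so it does not change the eigenvalues of $P_a\rho^L$. Without this factor, and with finite paths extended by alternation, the vector converges in norm to $\Omega^0$ or $\Omega^1$. Its partial trace then converges in trace norm, which gives \textbf{2}.

On the ring, let $\psi_n$ be $\cU$ applied to the sum of the two alternating paths in $\{b,b+1\}$. It lies in the type-I space and is translation invariant, which gives \textbf{3}. Let the $\psi_n'$ be $\cU$ applied to the other alternating paths. For large $n$, $\cU^\dagger QO\,\cU$ is arbitrarily close to a fixed local product, and a local product cannot connect two different alternating paths. This gives \textbf{4}.
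\end{proof}

\section{Evaluating the corner spectrum}
\label{s.evaluate}
\textit{We compute the eigenvalues of $\rho$ in six steps.}

\subsection{Step 1. Construct the infinite row}
Let $O_1,O_2$ be local products, and consider $\langle O_1\psi_n,M(u)O_2\psi_n\rangle$. For $\re u=0$, replace the right-hand $\psi_n$ by $\bT^\dagger\psi_n$ and use (\ref{Theta}). This shows that these functions converge uniformly on $\re u=0$. By (\ref{rowcross}), they also converge uniformly on $\re u=1$, and hence on the strip. The limit is bounded by $C\|\widehat O_1\Omega\|\|\widehat O_2\Omega\|$, and the vectors $\widehat O\Omega$ are dense in $\cK$.

The limit is therefore $\langle\widehat O_1\Omega,\Xi(u)\widehat O_2\Omega\rangle$, for a uniformly bounded periodic family of operators $\Xi(u)$ on $\cK$. Its matrix elements are continuous on the strip and holomorphic inside. For $\re u=0$, equations (\ref{Theta}), (\ref{oneside}) and (\ref{rowcross}) give
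\begin{align}
\Xi(u)\,\widehat O\,\Omega&=\widehat{\Theta(O)}\,\Omega,\label{xi1}\\
\Xi(u)\,(1\ot\widehat A)\,\Omega&=\bigl(1\ot\widehat{\theta(A)}\bigr)\,\Omega,\label{xi2}\\
\Xi(u)^\dagger&=G\,\Xi(u+1)\,G^{-1}.\label{xi3}
\end{align}
Translation invariance of $\psi_n$ gives $Q\Xi(0)\Omega=\Omega$. Next, split $\bT(\half)$ into its two types, and use part \textbf{4} of Proposition \ref{p.limit}. Since translation exchanges the two parity components of $\psi_n$,
\begin{equation}
\label{xigap}
\bigl\|\,Q\,\Xi(\half)\,Q-|\Omega^0\rangle\langle\Omega^1|-|\Omega^1\rangle\langle\Omega^0|\,\bigr\|\leq x^\gamma .
\end{equation}

\subsection{Step 2. Factorize the shift}
Let $c=a\pm1$. For a local operator $A=P_aAP_a$, let $A^{ca}$ act on the paths $(c,a,\dots)$ by applying $A$ to $(a,\dots)$, and annihilate all other paths. Let $P_{ca}=(P_a)^{ca}$.

\begin{lemma}
\label{l.shift}
There are isometries $R_{ca}:\cH_a\to\cH_c$, with ranges $\widehat{P_{ca}}\cH$, such that, for $d\equiv a\pmod 2$ and $d'=d\pm1$,
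\begin{equation}
\label{block}
(P_{d'}\ot P_c)\,\Xi(0)\,(P_d\ot P_a)=(\text{a phase})\;R_{dd'}^\dagger\ot R_{ca}.
\end{equation}
If two unitaries $Z_1,Z_2$ on $\cH$ commute with each $P_a$, and $Z_1\ot Z_2$ commutes with $\Xi(0)$, then $Z_1$ and $Z_2$ are scalar on $\cH^0$ and on $\cH^1$.
\end{lemma}

\begin{proof}
The operator $M(0)$ deletes the last height of a path and adds a first one. Its corresponding block is a partial isometry from $P_{dd'}\ot P_a$ to $P_{d'}\ot P_{ca}$, and intertwines $B^{dd'}\ot A$ with $B\ot A^{ca}$. The intertwining relation passes to the limit, and so does the isometry property, by (\ref{Theta}) and (\ref{xi1}).

The representations $A\mapsto\widehat A$ on $\cH_a$, and $A\mapsto\widehat{A^{ca}}$ on $\widehat{P_{ca}}\cH$, are irreducible, because their images are dense in corners of $\fA$. So the block of $\Xi(0)$ is a unitary equivalence between two tensor products of irreducible representations. By Schur's lemma, the factors are equivalent through unitaries $R_{ca}$, and (\ref{block}) holds.

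For a finite path $\pi=(h_0,\dots,h_\ell)$, set $R_\pi=R_{h_0h_1}\cdots R_{h_{\ell-1}h_\ell}$. Let $\pi'$ have the same length and last height, and let $E_{\pi\pi'}$ be the local operator that replaces $\pi'$ by $\pi$. Then $R_\pi R_{\pi'}^\dagger$ is a phase times $\widehat{E_{\pi\pi'}}$, since both intertwine the same two irreducible representations.

Now let $Z_1\ot Z_2$ commute with $\Xi(0)$. By (\ref{block}), conjugation by $Z_2$ multiplies $R_{ca}$ by a phase, and conjugation by $Z_1$ multiplies $R_{dd'}$ by the same phase. The pairs $(c,a)$ and $(d,d')$ vary independently, so this phase depends only on the parity of $a$. It therefore cancels in $R_\pi R_{\pi'}^\dagger$. Hence $Z_1$ and $Z_2$ commute with $\fA$.
\end{proof}

\subsection{Step 3. Show that $\rho$ has no kernel}
From now on, $x>0$. Let $\Pi$ project on the support of $\rho$. The vectors $(1\ot\widehat A)\Omega$ are dense in $(\Pi\ot1)\cK$. By (\ref{xi2}), this subspace is invariant under $\Xi(u)$ for $\re u=0$. A matrix element that vanishes on this line vanishes on the strip, so the subspace is also invariant under $\Xi(1)$. Since $G$ commutes with $\Pi\ot1$, equation (\ref{xi3}) makes it invariant under $\Xi(0)^\dagger$. Thus $(2\Pi-1)\ot1$ commutes with $\Xi(0)$, and Lemma \ref{l.shift} gives $\Pi=1$.

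We can therefore write
\[
\Omega=\sum_i\lambda_i\,f_i\ot e_i,\qquad \lambda_i>0,\qquad e_i,f_i\in\cH_{a_i},
\]
where $(e_i)$ and $(f_i)$ are orthonormal eigenbases of $\rho$. Define real numbers $\eps_i$ by
\begin{equation}
\label{levels}
\lambda_i^2=Z^{-1}\{a_i\}\,x^{2\eps_i},
\end{equation}
where $Z$ is chosen, for each parity, so that the least $\eps_i$ is $0$. Let $\eps$ be the operator with eigenvalue $\eps_i$ on $e_i$, and hence also on $f_i$. We call its eigenvalues \emph{levels}.

\subsection{Step 4. Show that the levels are integers}
Let $\re u=0$. Using (\ref{xi2}) for $A$, and then for $A^\dagger$,
\begin{equation}
\label{exchange}
\bigl\langle\Omega,(\widehat B\ot1)\,\Xi(u)\,(1\ot\widehat A)\Omega\bigr\rangle
=\bigl\langle\Omega,\bigl(\widehat B\ot\widehat{\theta(A)}\bigr)\Omega\bigr\rangle
=\bigl\langle\Omega,(1\ot\widehat A)\,\Xi(u)^\dagger\,(\widehat B\ot1)\Omega\bigr\rangle .
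\end{equation}
The outer expressions are ultraweakly continuous in $\widehat A$ and in $\widehat B$ separately. So they agree for all bounded operators that preserve parity. Take $\widehat A=|e_i\rangle\langle e_j|$ and $\widehat B=|f_k\rangle\langle f_l|$, where $a_i,a_j$ have one parity and $a_k,a_l$ have the other. Set
\[
F(u)=\langle f_l\ot e_k,\,\Xi(u)\,f_j\ot e_i\rangle,\qquad
\widetilde F(u)=\langle f_i\ot e_j,\,\Xi(u)\,f_k\ot e_l\rangle .
\]
Then (\ref{exchange}) and (\ref{xi3}) give
\[
\lambda_j\lambda_k\,F(u)=\lambda_i\lambda_l\sqrt{\frac{\{a_j\}\{a_k\}}{\{a_i\}\{a_l\}}}\;\widetilde F(u+1).
\]
By (\ref{levels}), this reads $\widetilde F(u+1)=x^\mu F(u)$, with $\mu=\eps_j+\eps_k-\eps_i-\eps_l$. The substitution $(i,j,k,l)\to(l,k,j,i)$ exchanges $F$ and $\widetilde F$ and preserves $\mu$. So we also have $F(u+1)=x^\mu\widetilde F(u)$.

Expand both functions in Laurent series in the annulus $x<|\zeta|<1$. The coefficients of $\zeta^\nu$ satisfy $x^\nu\widetilde F_\nu=x^\mu F_\nu$ and $x^\nu F_\nu=x^\mu\widetilde F_\nu$. Hence $F_\nu=0$ unless $\nu=\mu$. That is,
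\begin{equation}
\label{boost}
F(u)=\zeta^{\,\eps_j+\eps_k-\eps_i-\eps_l}\,F(0),
\end{equation}
and $F(0)=0$ unless the exponent is an integer. So $e^{-2\pi i\eps}\ot e^{2\pi i\eps}$ commutes with $\Xi(0)$. By Lemma \ref{l.shift}, $e^{2\pi i\eps}$ is scalar on each parity. As $0$ is a level, all levels are non-negative integers.

The ordered eigenvalues of $\rho$ on $\cH_a$ are positive and continuous in $x\in(0,x_1]$, and so is $Z$. The ordered levels are thus continuous and integer-valued, hence constant. Let $\Pi_\nu(x)$ project on level $\nu$. We have shown that the rank of $P_a\Pi_\nu(x)$ is finite and independent of $x\in(0,x_1]$. Let $\Pi_\nu(0)$ project on the span of the finitely many $\delta_\pi$ with $\eps_0(\pi)=\nu$. It remains to compare the two.

\subsection{Step 5. Show that each path contributes a level}
We claim that $\Pi_\nu(x)\to\Pi_\nu(0)$ strongly as $x\to0$. Since $\Omega\to\sum_o\delta_o\ot\delta_o$ and $\{a\}\to1$, we have $Z\to1$, and $\Pi_0(x)\to\Pi_0(0)$ in norm.

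Fix $|\zeta|=1$, and write $\Xi_\zeta$ for $\Xi(u)$. The convergence $\Theta_n\to\Theta$ is uniform in $x$, so $\Theta(O)$ is norm-continuous at $x=0$, where (\ref{Theta}) is an equality. By (\ref{xi1}) and part \textbf{1} of Proposition \ref{p.limit}, $\Xi_\zeta$ converges strongly to the row operator at $x=0$. That operator shifts a path, with one factor $\zeta$ for each straight site. Let $o$ have the parity of $\pi$, let $o'$ be the other alternating path, and let $c\pi$ be $\pi$ with $c$ put in front. The number of straight sites of $c\pi$ is $\eps_0(c\pi)-\eps_0(\pi)$, so
\begin{equation}
\label{classical}
\Xi_\zeta(\delta_o\ot\delta_\pi)\to\delta_{o'}\ot\sum_c\zeta^{\,\eps_0(c\pi)-\eps_0(\pi)}\,\delta_{c\pi}.
\end{equation}

We show by induction that $\zeta^\eps\delta_\pi\to\zeta^{\eps_0(\pi)}\delta_\pi$. This holds for $o$ and $o'$. Suppose that it holds for $\pi$. Equation (\ref{boost}) says that
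\[
\Xi_\zeta\,(\zeta^{-\eps}\ot\zeta^{\eps})=(\zeta^{-\eps}\ot\zeta^{\eps})\,\Xi_1 .
\]
Apply both sides to $\delta_o\ot\delta_\pi$ and use (\ref{classical}). The left side tends to $\delta_{o'}\ot\sum_c\zeta^{\eps_0(c\pi)}\delta_{c\pi}$. The right side differs from $\delta_{o'}\ot\sum_c\zeta^\eps\delta_{c\pi}$ by a vector that tends to zero. Since $\eps$ commutes with each $P_c$, the statement holds for each $c\pi$. Every path is reached from $o$ or $o'$ in finitely many such steps. Integrating against $\zeta^{-\nu}$ over the circle proves the claim.

\subsection{Step 6. Show that there are no other levels}
Strong convergence leaves open the possibility of further eigenvectors that escape along the half-line as $x\to0$. We exclude them by showing that removing the first height lowers a positive level.

Let $a_k=c$ and $\eps_k=\nu\geq1$, and fix $a=c\pm1$. For $a_i=a$, set
\[
s_i=|\langle e_k,R_{ca}e_i\rangle|,\qquad t_i=|\langle R_{ac}f_k,f_i\rangle|,\qquad\text{so that}\quad \sum_it_i^2=1 .
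\]
Let $\Omega_a=(P_a\ot P_a)\Omega$. Apply $1\ot R_{ca}^\dagger$ to the identity $\Omega=Q\Xi(0)\Omega$. The isometries $R_{c,c+1}$ and $R_{c,c-1}$ have orthogonal ranges, so (\ref{block}) shows that $(1\ot R_{ca}^\dagger)\Omega_c$ is a phase times $(R_{ac}^\dagger\ot1)\Omega_a$. The coefficient of $f_k\ot e_i$ gives
\[
s_i=(\lambda_i/\lambda_k)\,t_i\leq Cx^{\eps_i-\nu}\,t_i .
\]
Hence $\sum_{\eps_i>\nu}s_i^2\leq Cx^2$. For $\eps_i=\nu$, we use (\ref{block}), then (\ref{boost}) with exponent zero, then (\ref{xigap}), to obtain
\[
s_i^2\leq Cs_it_i=C\,\bigl|\langle f_k\ot e_k,\,\Xi(\half)\,f_i\ot e_i\rangle\bigr|\leq C(x^\gamma+\lambda_i\lambda_k)\to0 .
\]
The number of indices at level $\nu$ is finite and independent of $x$. Writing $\Pi_{<\nu}$ for the sum of the lower projections, we conclude that
\begin{equation}
\label{lower}
\bigl\|\bigl(1-\Pi_{<\nu}(x)\bigr)R_{ca}^\dagger\,\Pi_\nu(x)\bigr\|\to0\qquad\text{as }x\to0 .
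\end{equation}

We now show, by induction on $\nu$, that $\Pi_\nu(x)\to\Pi_\nu(0)$ in norm. The case $\nu=0$ is in Step 5. Since $\sum_{c,a}R_{ca}R_{ca}^\dagger=1$, equation (\ref{lower}) and the induction hypothesis give
\[
\Bigl\|\Pi_\nu(x)-\sum_{c,a}R_{ca}\,\Pi_{<\nu}(0)\,R_{ca}^\dagger\,\Pi_\nu(x)\Bigr\|\to0 .
\]
By (\ref{block}), and (\ref{classical}) at $\zeta=1$, the distance from $R_{ca}\delta_\pi$ to the line through $\delta_{c\pi}$ tends to zero. Let $\Pi_*$ project on the span of the $\delta_{c\pi}$ with $\eps_0(\pi)<\nu$. It has finite rank, does not depend on $x$, and $\|\Pi_\nu(x)-\Pi_*\Pi_\nu(x)\|\to0$. By Step 5, $\Pi_*\Pi_\nu(x)=(\Pi_\nu(x)\Pi_*)^\dagger$ converges in norm. So $\Pi_\nu(x)$ converges in norm, and the limit is its strong limit $\Pi_\nu(0)$.

Two projections at distance less than $1$ have the same rank. Hence, for all $x\in(0,x_1]$, the multiplicity of level $\nu$ in $\cH_a$ is the number of $\pi\in\cP_a$ with $\eps_0(\pi)=\nu$. Combine this with (\ref{levels}), section \textbf{\ref{ss.pf}}, and part \textbf{2} of Proposition \ref{p.limit}. Since $x_1<1$ is arbitrary, Theorem \ref{th.spectrum} is proved, and with it Theorem \ref{th.spiral}. \qed

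\subsubsection{Remark}
For $m=3$, $b=1$ and $N=1$, we have $\{1\}=\{3\}$, and the straight sites of a path with odd $a$ form an arbitrary finite set of odd integers. Theorem \ref{th.spectrum} gives $P_1(1)-P_1(3)=\prod_{k\geq1}(1-x^{4k-2})/(1+x^{4k-2})$. This is the known product form of the Ising magnetization \cite{baxter}.

\section{From the spiral to the cylinder}
\label{s.cylinder}
\textit{Since Theorem \ref{th.spiral} holds for every $\tau>0$, we can follow a curve of constant $N\tau$ to the critical point.}

\subsection{Exact dependence on $N\tau$}
Consider the conformal field theory $\mathcal M_{m,m+1}$ on a cylinder with boundary conditions $(b,1)$ and $(1,a)$. If $\alpha$ is the ratio of circumference to width, its partition function is $Z^{\rm cyl}_{b,a}(\alpha)=\chi_{b,a}(e^{-\pi\alpha})$ \cite{saleur.bauer,cardy}. Reweighting (\ref{main}) gives the following.

\begin{corollary}
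Give the central vertex of the spiral the additional weight $[a]^{-N}$. For every $N$ and $\tau$, the limiting probability of central height $a$ is then
\[
\frac{Z^{\rm cyl}_{b,a}(\alpha)}{\sum_{a'\equiv a\ (\mathrm{mod}\ 2)}Z^{\rm cyl}_{b,a'}(\alpha)},\qquad \alpha=\frac{4N\tau}{m+1}.
\]
\end{corollary}

This is the interpolation proposed in \cite{foda}, as an identity between normalized probabilities. It needs no regularization of the centre and no conformal transformation.

\subsection{The infinite spiral}
In \cite{foda}, the factor in front of the character is dropped in the critical limit. That factor depends on $a$, and it dominates the probability. By (\ref{theta}), $[a]^N$ is proportional to $(1+O(Np))\sin^N(\pi a/r)$. Since also $[a]=[r-a]$, Theorem \ref{th.spiral} gives the following.

\begin{corollary}
Let $N\to\infty$ with $N\tau=\tau_0$ fixed, and set $\alpha=4\tau_0/r$. With no additional weight at the centre,
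\[
P_N(a)=\bigl(1+O(Ne^{-2\pi N/\tau_0})\bigr)\,
\frac{\sin^N(\pi a/r)\,Z^{\rm cyl}_{b,a}(\alpha)}{\sum_{a'\equiv a\ (\mathrm{mod}\ 2)}\sin^N(\pi a'/r)\,Z^{\rm cyl}_{b,a'}(\alpha)} .
\]
The limit is supported on the heights of the given parity that are closest to $r/2$. If there are two of them, $a$ and $r-a$, their probabilities are in the ratio $Z^{\rm cyl}_{b,a}(\alpha):Z^{\rm cyl}_{b,r-a}(\alpha)$.
\end{corollary}

\subsubsection{Remark}
Within the allowed parity, the infinite spiral thus selects the inner boundary condition $(1,a)$ of largest boundary entropy. Roy, Lukyanov and Saleur found the analogous selection numerically at the entanglement cut of the critical chains \cite{roy}.

\section{Postscript}
\label{s.post}

\subsection{Real winding numbers}
The continuation to real $N$ is formal in \cite{foda}. By Theorem \ref{th.spectrum}, the right side of (\ref{trace}) converges to the right side of (\ref{main}) for every real $N\geq1$. The same theorem establishes, in regime III, the half-chain entanglement spectrum on which \cite{deluca.franchini} is based.

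\subsection{The quantum chains}
Proposition \ref{p.gap} shows that, throughout regime III, the periodic quantum chain of large even length has exactly $2(m-1)$ low-lying states. Their splitting is exponentially small in the length, and they are separated from the rest of the spectrum by a gap that is uniform in the length. The proof does not use the Bethe Ansatz.

\subsection{What is not proved}
The theorems concern isotropic weights and boundaries parallel to the lattice axes, with $T\to\infty$ taken before $L\to\infty$. The corner transfer matrix method predicts the same answer for all $0<u<1$, and for the staircase boundary of \cite{abf,foda}. We have not proved these variants. We have also taken $Z^{\rm cyl}_{b,a}$ from conformal field theory. The convergence of the critical lattice model on a cylinder to this function, derived in \cite{saleur.bauer}, is a separate statement that we neither use nor prove.

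\end{document}
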